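# Compositionality and Equivalence of Rewriting Rules with Context Types and Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove concurrency and associativity theorems for PBPO⁺ rewriting, whose rules may clone, delete and rewire an unbounded context and which subsumes the DPO, SqPO, AGREE and PBPO approaches. The theorems hold for rules with nested conditions in every quasi-topos, and we show that local cartesian closure is necessary for them. The composite rule is read off from the least and the greatest instance of a two-step derivation. We then solve the word problem of the resulting rule algebra. For rules without conditions over labelled multigraphs, it is decidable whether two expressions act identically on all graphs, with derivations counted and outputs compared up to isomorphism. In particular, one can decide whether two stochastic rewriting systems generate the same Markov chain. With nested conditions the problem is undecidable.

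## 1 Introduction and relation to previous work

A rule-based model describes a large, often infinite, transition system by a few graph rewriting rules. Static analysis tries to answer questions about that system by computing with the rules alone. Behr and Krivine [1] base such a calculus on two theorems. The *concurrency theorem* replaces two consecutive steps by one application of a composite rule. The *associativity theorem* says that the composites do not depend on the bracketing. They prove both for linear Double-Pushout (DPO) and Sesqui-Pushout (SqPO) rules with nested conditions.

This programme raises two questions. The first is how far compositionality extends. In DPO and SqPO rewriting, what happens to the context of a match is dictated by what happens to the matched pattern. Operations such as duplicating an entire graph, or copying an arbitrary subset of the edges at a vertex, are not of this kind. They can be expressed in the PBPO⁺ approach of Overbeek, Endrullis and Rosset [3], in which a rule also assigns types to the context.

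The second question is whether the calculus is conclusive. Suppose that two expressions have been expanded into sums of rules. Can one tell whether they describe the same behaviour? Comparing the sums is not enough, since different rules can act identically. Preserving an edge, for instance, has the same effect as deleting and recreating it.

We answer the first question for PBPO⁺ rules with conditions, and the second for PBPO⁺ rules over multigraphs.

### 1.1 Related work

#### 1.1.1 Algebraic rewriting semantics

The most general compositionality results known to us are those of Behr, Harmer and Krivine [2], which cover non-linear DPO and SqPO rules. Control over the context was added to SqPO rewriting [4] by the AGREE [5] and PBPO [6] approaches. In a quasi-topos with regular monic matching, PBPO⁺ defines strictly more rewrite relations than AGREE, PBPO and DPO [3]. Parallel independence has been studied for AGREE [7], and Löwe treats rule composition for a contextual variant of DPO rewriting [8]. We know of no earlier concurrency or associativity theorem for AGREE, PBPO or PBPO⁺. Our conditions are the nested conditions of Habel and Pennemann [9], taken in a slice category.

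#### 1.1.2 Rule algebra and tracelet theory

Rule algebras encode stochastic rewriting systems and the evolution equations of their observables [10, 11]. The minimal derivations used below correspond to Behr's tracelets [12]. A recent implementation of the calculus relies on counting identities supplied separately for each family of graphs [13]. We know of no earlier procedure that decides all identities between the associated operators, even for linear rules.

#### 1.1.3 Ideas from neighbouring fields

Our use of dependent products follows the composition of polynomial functors [14] and the description of final pullback complements in [15]. It also parallels the composition of monadic second-order transductions [16]. Greatest instances of a match appear as *materializations* in [17].

The decision procedure uses interpolation in edge multiplicities, a standard device in the theory of graph homomorphisms [18]. Its last step is the recurrence argument familiar from weighted automata [19]. Equivalence of graph-to-graph transducers has been studied for bounded treewidth [20]. Our problem counts derivations and places no bound on the graphs.

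### 1.2 A motivating example: partial duplication of a vertex

Consider the operation "choose a vertex $v$, create a copy $v'$, and copy an arbitrary subset of the edges from $v$ to other vertices".

To express it, take a type graph $T$ with a marked vertex $v$ and a vertex $*$ for the context. Give $T$ a loop at each vertex, an edge $*\to v$, and two edges $v\to *$ called *copy* and *skip*. A match is a morphism $X\to T$ that hits $v$ exactly once. Let $S\to T$ consist of $T$, a second vertex $v'$ over $v$, and an edge $v'\to *$ over *copy*. The result of the step is $X\times_TS$. A vertex with $d$ outgoing non-loop edges gives $2^d$ matches.

Now apply the rule again, at $v'$. An original edge leaving $v$ is copied zero, one or two times. So the composite rule needs three edge types $v\to *$ and has $3^d$ matches. These types cannot be found by gluing the two patterns, which contain no edges. They record which choice the second rule makes on each copy produced by the first, and this is what a dependent product computes.

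### 1.3 Overview of main results and structure of the paper

- After preliminaries (Section 2), we construct a transport of nested conditions along arbitrary PBPO⁺ rules (Theorem 1).
- We prove concurrency and associativity in every quasi-topos (Theorems 2 and 3). AGREE rules are closed under composition (Corollary 1). Local cartesian closure is necessary (Theorem 4).
- We show that all linear relations between products of rules without conditions are computable over labelled multigraphs (Theorem 5).

## 2 Category-theoretical preliminaries

### 2.1 Quasi-topoi

**Definition 1.** A *quasi-topos* is a category $\mathbf C$ that has finite limits, finite colimits and a classifier for regular monomorphisms, and that is *locally cartesian closed*: every pullback functor $f^*$ between slices has a right adjoint $\Pi_f$.

We write $\mathcal M$ for the class of regular monomorphisms and $\rightarrowtail$ for its members. "Subobject" always means $\mathcal M$-subobject. We use the following standard facts [21, A2.6], [22].

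- **(Q1)** $\mathcal M$ contains the isomorphisms, is closed under composition and is stable under pullback. If $gf\in\mathcal M$, then $f\in\mathcal M$.
- **(Q2)** Every morphism has an epi-$\mathcal M$-factorization, and these factorizations are stable under pullback.
- **(Q3)** $\mathcal M$ is stable under pushout, and pushouts along $\mathcal M$-morphisms are pullbacks.
- **(Q4)** Finite colimits are stable under pullback.

The *hull* of finitely many morphisms $Z_j\to X$ is the least subobject of $X$ through which they all factor. It is the $\mathcal M$-part of $\coprod_j Z_j\to X$, so hulls commute with pullback. We fix choices of pullbacks and pushouts, and write $B+_AC$ for a pushout.

### 2.2 Summary of assumptions

**Assumption 1.** $\mathbf C$ is an essentially small quasi-topos.

Smallness only ensures that the families below are sets. Assumption 1 is in force except in Section 4.5. For finiteness and computability we use a stronger one.

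**Assumption 2.** $\mathbf C$ is the category of finite presheaves on a finite category, or the category of finite simple directed graphs. The size $|X|$ is the number of elements of $X$ in the first case and the number of vertices in the second.

In these categories limits, colimits and dependent products are computable. Hom-sets are finite, and there are finitely many isomorphism classes of each size.

## 3 Rules with context types and conditions

### 3.1 Core definitions

**Definition 2 (Rules and matches; cf. [3]).** A *rule* $r$ consists of morphisms
$$t:I\rightarrowtail T,\qquad k:S\to T,\qquad o:K\to O,\qquad\text{where }K:=I\times_TS .$$
The morphisms $k$ and $o$ are arbitrary. A *match* of $r$ in $X$ is a morphism $\alpha:X\to T$ for which the projection $\alpha^*I\to I$ is invertible. It determines a unique $m:I\rightarrowtail X$ with $\alpha m=t$. Put
$$D(X):=X\times_TS,\qquad r(X):=D(X)+_KO,$$
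and let $e_X:D(X)\to r(X)$ be the pushout injection. The *span* of the match is $r(X)\leftarrow D(X)\to X$, and $r(X)$ is its *result*.

The matches form a full subcategory $\mathsf{Mat}(r)$ of $\mathbf C/T$, on which the span is functorial. Morphisms of matches preserve $m$. The match $(I,t)$ is initial and has span $O\leftarrow K\to I$. The match $(T,\mathrm{id})$ is terminal and has $D(T)=S$.

**Remark 1.** Let $I\rightarrowtail I_\bot$ be the partial map classifier of $I$. The AGREE rules are the rules for which $t$ is this morphism, and their matches correspond bijectively to $\mathcal M$-morphisms $I\rightarrowtail X$. SqPO rules are the AGREE rules with $S=K_\bot$ [3, 5]. For graphs, one can forbid additional edges of a given kind at matched vertices by removing the corresponding edges from $T$ and their preimages from $S$. In particular, this expresses the dangling condition of linear DPO rules.

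**Definition 3 (Conditions; cf. [1, 9]).** Conditions over an object $Q$ of $\mathbf C/T$ are built from $\mathsf{true}$, negation, conjunction and $\exists(a,\mathsf c)$. Here $a:Q\rightarrowtail Q'$ is a morphism over $T$ and $\mathsf c$ is a condition over $Q'$. A morphism $p:Q\rightarrowtail X$ over $T$ satisfies $\exists(a,\mathsf c)$ if $p=p'a$ for some $p':Q'\rightarrowtail X$ over $T$ that satisfies $\mathsf c$. The other connectives have their usual meaning. Under Assumption 2, conditions are required to be finite.

A *rule with condition* is a pair $R=(r,\mathsf c)$ with $\mathsf c$ a condition over $(I,t)$. A match is *admissible* if $m\vDash\mathsf c$. We write $\mathsf c\doteq\mathsf c'$ if the two conditions admit the same matches.

### 3.2 Two properties of rule applications

**Lemma 1 (Extension and support).** *Let $(X,\alpha)$ be a match of $r$, and let $f:X'\rightarrowtail X$ be a subobject containing $I$.*

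1. *$(X',\alpha f)$ is a match, and $r(X)=D(X)+_{D(X')}r(X')$. This square is a pullback, and $r(f)\in\mathcal M$.*
2. *A subobject $Q$ of $r(X)$ is contained in $r(X')$ if and only if $e_X^*Q\to X$ factors through $X'$.*
3. *Under Assumption 2, the image of $e_X^*Q\to X$ has at most $|Q|$ elements outside $I$.*

**Proof.** (1) The pullback $\alpha^*I$ is unchanged by restriction to $X'$. The square is a pushout by pushout decomposition. The morphism $D(f)$ is a pullback of $f$, so (Q1) and (Q3) apply.

(2) The factorization says that $e_X^*Q\le D(X')$. This is necessary because $e_X^*\,r(X')=D(X')$. Conversely, by (Q4), $Q$ is a pushout of its pullbacks to $D(X)$ and to $O$. Both of these map into $r(X')$, hence so does $Q$.

(3) The elements of $K$ map into $I$, and $e_X$ is injective outside $K$. ∎

**Lemma 2 (Separation).** *The morphisms $e_X:D(X)\to r(X)$ and $D(X)\to S$ are jointly monic.*

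The proof is in Appendix A.

### 3.3 The transport construction

Fix a rule $r$ and a morphism $h:r(T)\to T'$. For each match $(X,\alpha)$, regard $r(X)$ as an object over $T'$ by means of $h\circ r(\alpha)$.

**Theorem 1 (Transport).** *Let $A$ be a match of $r$, let $p:Q\rightarrowtail r(A)$ be a morphism over $T'$, and let $\mathsf c$ be a condition over $Q$ in $\mathbf C/T'$. There is a condition $\mathsf{Trans}_r(A,p,\mathsf c)$ over $A$ in $\mathbf C/T$ such that, for every $f:A\rightarrowtail X$ in $\mathsf{Mat}(r)$,*
$$f\vDash\mathsf{Trans}_r(A,p,\mathsf c)\iff r(f)\,p\vDash\mathsf c .$$
*Under Assumption 2 it is finite and computable.*

**Proof.** We use induction on $\mathsf c$, letting $\mathsf{Trans}$ commute with $\mathsf{true}$, $\neg$ and $\wedge$. Suppose that $\mathsf c=\exists(a:Q\rightarrowtail Q',\mathsf c')$. An *extension* consists of $g:A\rightarrowtail A'$ in $\mathsf{Mat}(r)$ and $p':Q'\rightarrowtail r(A')$ over $T'$, such that $p'a=r(g)p$ and $A'$ is the hull of $g$ and $e_{A'}^*Q'\to A'$. Put
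$$\mathsf{Trans}_r(A,p,\mathsf c):=\bigvee_{(g,p')}\exists\bigl(g,\mathsf{Trans}_r(A',p',\mathsf c')\bigr),$$
with one disjunct for each isomorphism class of extensions.

*"⇒" direction.* Let $f'$ witness a disjunct for $f$. By Lemma 1(1) and induction, $r(f')p'$ witnesses $\mathsf c$ for $r(f)p$.

*"⇐" direction.* Let $w:Q'\rightarrowtail r(X)$ witness $\mathsf c$, and let $f':A'\rightarrowtail X$ be the hull of $f$ and $e_X^*Q'\to X$. Then $f=f'g$ for some $g$, and $w=r(f')p'$ for some $p'$ by Lemma 1(2). Both $g$ and $p'$ lie in $\mathcal M$ by (Q1). Since $r(f')$ is monic and $e_{A'}^*Q'=e_X^*Q'$, the pair $(g,p')$ is an extension. By induction, $f'$ witnesses its disjunct.

Under Assumption 2, Lemma 1(3) gives $|A'|\le|A|+|Q'|$. So there are finitely many extensions, and they can be listed. ∎

For the identity rule $(t,\mathrm{id}_T,\mathrm{id}_I)$, the result of a match is $X$ itself. In that case we write $\mathsf{Shift}$ for $\mathsf{Trans}$. Taking $T'=1$ shows that our conditions include the untyped conditions of [1].

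## 4 Compositional associative PBPO⁺ rewriting with conditions

### 4.1 Derivations and their resolutions

**Definition 4.** An object of $\mathsf{Der}(r_n,\dots,r_1)$ is a tuple $(X,\alpha_1,\dots,\alpha_n)$, where $X_0=X$, $\alpha_j$ is a match of $r_j$ in $X_{j-1}$, and $X_j=r_j(X_{j-1})$. A morphism is a morphism $f_0$ between the inputs such that each $f_{j-1}$ is a morphism in $\mathsf{Mat}(r_j)$, where $f_j:=r_j(f_{j-1})$.

We call it an $\mathcal M$-morphism if $f_0\in\mathcal M$. In that case all $f_j$ lie in $\mathcal M$, by Lemma 1. A derivation is *minimal* if every $\mathcal M$-morphism into it is invertible. Its *span* is the composite, by pullbacks, of the spans of its steps.

The next definition says precisely what it means to replace a sequence of rules by a family of single rules.

**Definition 5.** A *resolution* of $(r_n,\dots,r_1)$ is a partition of the derivations into full subcategories $\mathsf{Der}_\mu$, together with rules $s_\mu$ and isomorphisms of categories $\mathsf{Der}_\mu\cong\mathsf{Mat}(s_\mu)$, such that:

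1. the isomorphisms preserve the inputs and the morphisms between them;
2. they preserve spans, up to a natural isomorphism that is the identity on inputs;
3. no $\mathcal M$-morphism joins two different parts.

**Lemma 3.** *Any two resolutions of a sequence have the same parts, and the rules they assign to a part are isomorphic.*

**Proof.** Each object of $\mathsf{Mat}(s_\mu)$ receives an $\mathcal M$-morphism from the initial object. By (3), the parts are therefore the connected components of the derivations under $\mathcal M$-morphisms.

The morphism from the initial to the terminal object of a part is $t:I\rightarrowtail T$. The spans of these two objects supply $o:K\to O$ and $k:S\to T$, and naturality supplies $K\to S$. So the part determines its rule up to isomorphism. ∎

### 4.2 Sequential composition of rules

Fix rules $r_1$ and $r_2$. Let $\pi:P\to T_1$ be the result of applying $\Pi_{k_1}$ to the projection $S_1\times T_2\to S_1$. Morphisms $\beta:X\to P$ then correspond, naturally in $X$, to pairs
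$$\alpha_1=\pi\beta:X\to T_1,\qquad \delta:X\times_{T_1}S_1\to T_2 .$$
Let $\mathrm{ev}:P\times_{T_1}S_1\to T_2$ be the $\delta$ that corresponds to $\mathrm{id}_P$.

Since $X_1$ is a pushout, a two-step derivation from $X$ is the same as a pair $(\beta,\gamma)$, with $\gamma:O_1\to T_2$, such that:

- **(D1)** $\alpha_1$ is a match of $r_1$;
- **(D2)** $\delta$ restricts to $\gamma o_1$ on $K_1$;
- **(D3)** the induced morphism $\alpha_2:X_1\to T_2$ is a match of $r_2$.

A morphism of derivations is a morphism over $P$ between derivations with the same $\gamma$.

Let $n:N\rightarrowtail P$ be the hull of $\pi^*I_1\to P$ and $\mathrm{ev}^*I_2\to P$. We call $\beta^*N$ the *core* of $\beta$. Hulls commute with pullback, so the core is the hull of $\alpha_1^*I_1\to X$ and $\delta^*I_2\to X$.

**Lemma 4 (Cores).** *Let $\beta:X\to P$ and $\gamma:O_1\to T_2$, and let $X'$ be a subobject of $X$.*

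1. *If $X'$ contains the core, then $(\beta,\gamma)$ is a derivation if and only if its restriction to $X'$ is one.*
2. *If $(\beta,\gamma)$ and its restriction are both derivations, then $X'$ contains the core. Hence a derivation is minimal exactly when it equals its core.*
3. *There is at most one morphism from a minimal derivation to any given derivation.*

**Proof.** (1) Restriction to $X'$ changes neither $\alpha_1^*I_1$ nor $\delta^*I_2$. Properties (D1) and (D2) depend only on the restriction of $\beta$ to $\alpha_1^*I_1$. By (Q4), $\alpha_2^*I_2$ is the pushout of $\delta^*I_2$ and $\gamma^*I_2$ over $(\gamma o_1)^*I_2$. So (D3) is unchanged as well.

(2) We have $I_1\le X'$ and $I_2\le r_1(X')$. Apply Lemma 1(2) with $Q=I_2$, noting that $e_X^*I_2=\delta^*I_2$.

(3) Let $f$ and $g$ be two such morphisms, from a minimal derivation with input $J$ to a derivation with input $X$. They agree on $I_1$. Put $Z:=\delta^*I_2\le D_1(J)$.

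The restrictions of $D_1(f)$ and $D_1(g)$ to $Z$ have the same composite to $S_1$. They also have the same composite to $X_1$, because $Z\to J_1$ factors through $I_2$, on which $r_1(f)$ and $r_1(g)$ agree. By Lemma 2 the restrictions are equal. So $f$ and $g$ agree on $I_1+Z\to J$, which is an epimorphism by minimality. ∎

Let $\mathsf M_{r_2}(r_1)$ be a set of representatives of the isomorphism classes of minimal two-step derivations. We call its elements *overlaps*. By Lemma 4, the core of any derivation is isomorphic to exactly one overlap, by exactly one isomorphism. We call this overlap the *class* of the derivation.

Fix an overlap $\mu=(J,\beta_J,\gamma)$, and write $\beta_J=nj$ with $j:J\to N$. Define
$$(\tau:T\to P):=\Pi_n(j).$$
Since $n$ is monic, the counit $n^*\Pi_n(j)\to j$ is invertible. This identifies $J$ with the core $\tau^*N$ and gives $t:J\rightarrowtail T$. By Lemma 4(1), $(\tau,\gamma)$ is a derivation of class $\mu$. It will turn out to be the terminal one.

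The apex of the span of any two-step derivation is
$$D_{21}(X)=D_1(X)\times_{T_2}S_2 .$$
For a morphism of derivations $X\to T$ we have $D_1(X)=X\times_TD_1(T)$, and hence
$$D_{21}(X)=X\times_TD_{21}(T).\tag{1}$$
This applies in particular to $t$, so the following is a rule.

**Definition 6 (Composite rule).** The composite of $r_2$ with $r_1$ along $\mu$ is
$$r_\mu:=\bigl(\,t:J\rightarrowtail T,\quad D_{21}(T)\to T,\quad D_{21}(J)\to J_2\,\bigr).$$
Let $r':=(t,\ D_1(T)\to T,\ D_1(J)\to J_1)$. By Lemma 1(1), $r'(X)=r_1(X)$ for every match $X$ of $r'$. For rules with conditions $R_i=(r_i,\mathsf c_i)$, define $R_2\triangleleft_\mu R_1:=(r_\mu,\mathsf c_\mu)$, where
$$\mathsf c_\mu:=\mathsf{Shift}(J,m_1,\mathsf c_1)\ \wedge\ \mathsf{Trans}_{r'}(J,m_2,\mathsf c_2).$$
Here $m_1:I_1\rightarrowtail J$ and $m_2:I_2\rightarrowtail J_1$ come from $\mu$. The two typing morphisms $h$ required by Theorem 1 are the two matches of the derivation $(\tau,\gamma)$.

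### 4.3 Concurrency theorem

**Theorem 2 (Concurrency).** *The rules $r_\mu$, for $\mu\in\mathsf M_{r_2}(r_1)$, form a resolution of $(r_2,r_1)$. A match of $r_\mu$ satisfies $\mathsf c_\mu$ exactly when both steps of the corresponding derivation are admissible. Thus, for every $X$, there are mutually inverse constructions:*

- ***Synthesis.*** *An admissible application of $R_1$ to $X$, followed by one of $R_2$, determines an overlap $\mu$ and an admissible match of $R_2\triangleleft_\mu R_1$ in $X$ with the same result.*
- ***Analysis.*** *An overlap $\mu$ and an admissible match of $R_2\triangleleft_\mu R_1$ in $X$ determine such a pair of applications.*

*Under Assumption 2 there are finitely many overlaps, each has $|J|\le|I_1|+|I_2|$, and the composites are computable.*

**Proof.** Partition the derivations by class. By Lemma 4(2), $\mathcal M$-morphisms preserve the class.

*"Analysis" part.* Let $\alpha:X\to T$ be a match of $r_\mu$. The core of $\tau\alpha$ is $\alpha^*J\cong J$. By Lemma 4(1), $(\tau\alpha,\gamma)$ is a derivation of class $\mu$.

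*"Synthesis" part.* Let $(\beta,\gamma)$ be of class $\mu$. By the adjunction $n^*\dashv\Pi_n$, lifts $\alpha$ of $\beta$ through $\tau$ correspond to morphisms $\beta^*N\to J$ over $N$. The morphism corresponding to $\alpha$ is the projection $\alpha^*J\to J$.

Such morphisms are precisely the morphisms of derivations from the core to $\mu$. By Lemma 4(3) there is exactly one, and it is invertible. Hence $\beta$ has exactly one lift, and that lift is a match.

If $f$ is a morphism between derivations of class $\mu$, with lifts $\alpha$ and $\alpha'$, then uniqueness of lifts gives $\alpha'f=\alpha$. So the full subcategory of derivations of class $\mu$ is isomorphic to $\mathsf{Mat}(r_\mu)$.

*Spans.* The apexes agree by (1). Apply Lemma 1(1) to $J\rightarrowtail X$ and to $J_1\rightarrowtail X_1$:
$$X_1=D_1(X)+_{D_1(J)}J_1,\qquad X_2=D_2(X_1)+_{D_2(J_1)}J_2 .$$
The first pushout lies over $T_2$. Pulling it back along $k_2$ and using (Q4) gives
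$$D_2(X_1)=D_{21}(X)+_{D_{21}(J)}D_2(J_1).$$
Pasting with the second pushout yields
$$X_2=D_{21}(X)+_{D_{21}(J)}J_2=r_\mu(X).$$
All these comparisons come from universal properties, so they are natural.

*Conditions.* Let $m:J\rightarrowtail X$ belong to the match $\alpha$. The two steps embed their patterns by $m\,m_1$ and $r_1(m)\,m_2$. Their typings are induced from those of $(\tau,\gamma)$, because $\alpha$ is a morphism of derivations. The claim is therefore Theorem 1, applied to each conjunct of $\mathsf c_\mu$.

The size bound follows from Lemma 1(3). It gives finiteness and computability. ∎

**Corollary 1.** *Every composite of two AGREE rules is an AGREE rule.*

**Proof.** We first show that each $m:J\rightarrowtail X$ belongs to exactly one match of $r_\mu$. The embedding $m\,m_1$ determines a unique match of $r_1$ in $X$. By the same uniqueness, this match restricts along $m$ to the first match of $\mu$. Repeat the argument with $r_1(m)\,m_2$. We obtain a unique derivation for which $m$ is a morphism from $\mu$, and Theorem 2 gives the claim.

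Now let $\psi:J_\bot\to T$ be the match belonging to $J\rightarrowtail J_\bot$, and let $\varphi:T\to J_\bot$ classify $t$. Both $\psi\varphi$ and $\varphi\psi$ are matches with the same embedding of $J$ as the respective identity. By uniqueness they are identities, so $T\cong J_\bot$ compatibly with $J$. ∎

### 4.4 Associativity

**Theorem 3 (Associativity).** *For any rules with conditions $R_1,R_2,R_3$, there is a bijection*
$$\{(\mu,\mu')\mid\mu\in\mathsf M_{r_2}(r_1),\ \mu'\in\mathsf M_{r_3}(r_\mu)\}\ \cong\ \{(\nu,\nu')\mid\nu\in\mathsf M_{r_3}(r_2),\ \nu'\in\mathsf M_{r_\nu}(r_1)\}.$$
*For corresponding pairs, $R_3\triangleleft_{\mu'}(R_2\triangleleft_\mu R_1)$ and $(R_3\triangleleft_\nu R_2)\triangleleft_{\nu'}R_1$ have isomorphic rules and $\doteq$-equivalent conditions.*

**Proof.** Partition $\mathsf{Der}(r_3,r_2,r_1)$ by the class $\mu$ of the first two steps. By Theorem 2, the part indexed by $\mu$ is isomorphic to $\mathsf{Der}(r_3,r_\mu)$. The isomorphism preserves spans, because composition of spans is associative up to natural isomorphism. No $\mathcal M$-morphism joins different parts. Applying Theorem 2 within each part gives a resolution indexed by the pairs $(\mu,\mu')$.

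Alternatively, partition by the class $\nu$ of the last two steps. The part indexed by $\nu$ is isomorphic to $\mathsf{Der}(r_\nu,r_1)$. Again no $\mathcal M$-morphism joins different parts, since $r_1$ preserves $\mathcal M$-morphisms. This gives a resolution indexed by the pairs $(\nu,\nu')$.

Lemma 3 provides the bijection and the isomorphisms of rules. Each of the two composite conditions admits exactly those matches whose three steps are admissible. ∎

### 4.5 Necessity of local cartesian closure

**Theorem 4.** *Let $\mathbf C$ have finite limits, pushouts along regular monomorphisms, and a strict initial object $\varnothing$ such that every $\varnothing\to X$ is a regular monomorphism. If every pair of rules has a resolution, then $\mathbf C$ is locally cartesian closed.*

*Hence, if such a $\mathbf C$ is essentially small and has finite colimits and a regular-subobject classifier, every pair of rules has a resolution if and only if $\mathbf C$ is a quasi-topos.*

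**Proof.** Given $k:S\to T$ and an object $Z$, take
$$r_1=(\varnothing\rightarrowtail T,\ k,\ \mathrm{id}_\varnothing),\qquad r_2=(\varnothing\rightarrowtail Z,\ \mathrm{id}_Z,\ \mathrm{id}_\varnothing).$$
By strictness, a derivation is an arbitrary pair $(X\to T,\ X\times_TS\to Z)$. Every derivation receives an $\mathcal M$-morphism from the unique one with input $\varnothing$. A resolution therefore has a single part, and $\mathsf{Der}(r_2,r_1)$ has a terminal object.

As $Z$ was arbitrary, the functor $-\times_TS:\mathbf C/T\to\mathbf C$ has a right adjoint $G$. For an object $Z\to S$ over $S$, the pullback of $G(Z)\to G(S)$ along the transpose $T\to G(S)$ of $\mathrm{id}_S$ has the universal property of $\Pi_k(Z)$.

The final assertion follows from this and Theorem 2. ∎

**Remark 2.** The choice of graph model matters here. Consider the category $\mathbf{uGraph}$ of undirected multigraphs used in [1], and let $E$ be a single edge. The coequalizer of the two vertices of $E$ is a loop, which is terminal. Multiplying the diagram by $E$ gives a coequalizer with two parallel edges, rather than $E$. So $\mathbf{uGraph}$ is not cartesian closed, and some pair of its rules has no resolution. Graphs with an edge-reversing involution form a presheaf category and do not have this defect.

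## 5 Deciding identities in the rule algebra

### 5.1 The rule algebra and its word problem

Work under Assumption 2. Let $\mathcal R$ be the rational vector space whose basis is the set of rules with conditions, taken up to isomorphism and $\doteq$. Let $|X\rangle$ denote the isomorphism class of $X$. Following [10], put
$$R_2*R_1:=\sum_\mu R_2\triangleleft_\mu R_1,\qquad \rho(R)|X\rangle:=\sum_{\alpha\text{ admissible}}|r(X,\alpha)\rangle .$$

**Corollary 2.** *$\mathcal R$ is an associative algebra with unit $(\varnothing\rightarrowtail1,\mathrm{id}_1,\mathrm{id}_\varnothing)$, and $\rho$ is a representation.*

**Proof.** The product is well defined by Theorem 2 and Lemma 3, and associative by Theorem 3. The stated rule has exactly one match in each object and leaves the object unchanged, so it is a unit by Lemma 3. Theorem 2 gives $\rho(R_2*R_1)=\rho(R_2)\rho(R_1)$. ∎

The basic objects of stochastic rewriting all lie in the image of $\rho$. Replacing $k$ and $o$ by identities turns $R$ into a rule $R^\circ$ that multiplies $|X\rangle$ by the number of admissible matches; this is an *observable*. A system with rates $\kappa_R$ has the Markov generator
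$$\sum_R\kappa_R\bigl(\rho(R)-\rho(R^\circ)\bigr).$$
Summation over all outputs, which is used to form expectations, is represented by the rule $(\varnothing\rightarrowtail1,\ \varnothing\to1,\ \mathrm{id}_\varnothing)$.

From now on, $\mathbf C$ is the category of finite directed multigraphs whose vertices and edges carry labels from fixed finite sets. Typed graphs are covered by using the elements of the type graph as labels.

**Theorem 5 (Word problem).** *Given finitely many products of rules without conditions, one can compute all rational linear relations between their images under $\rho$. In particular, for such rules and rational rates, the following are decidable:*

- *equality of the generators of two stochastic rewriting systems;*
- *commutation of two rules;*
- *validity, on all graphs, of a proposed linear identity between observables and their images under a generator.*

*If nested conditions are allowed, it is undecidable whether $\rho(R)=0$ for a single rule $R$.*

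By Theorem 2 it suffices to treat an operator
$$\Phi=\sum_i c_i\,\rho(r_i),\qquad c_i\in\mathbb Q .$$
We first eliminate the edges of the input graph, and then bound the number of its vertices.

Let $q\ge1$ bound the number of vertices of every $T_i$. Let $d\ge1$ bound the number of vertices of every $O_i$, and the number of vertices of $S_i$ over any one vertex of $T_i$. We call the vertices of $T_i$ *types*, and the vertices and edges in $I_i$ *marked*.

### 5.2 Profiles

Fix a finite labelled set $W$. A *slot* is a triple $s=(u,v,\ell)$ with $u,v\in W$ and $\ell$ an edge label. Up to isomorphism, a graph with vertex set $W$ is given by a vector $N=(N_s)$ of edge multiplicities. We denote it by $G(N)$.

A *typing* $\theta=(i,a)$ of $W$ consists of an index $i$ and a label-preserving map $a:W\to V(T_i)$ that hits each marked vertex exactly once. Put $c_\theta:=c_i$. Every match of $r_i$ with vertex map $a$ has a result with vertex set
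$$U_\theta:=V(O_i)\ \sqcup\ \{(u,p)\mid a(u)\text{ is unmarked},\ p\in V(S_i),\ k_i(p)=a(u)\}.$$
We call $(u,p)$ a *clone of $u$*. For $p$ over $a(u)$, let $\langle u,p\rangle$ denote $(u,p)$ if $a(u)$ is unmarked, and $o_i(p)$ otherwise.

Encode graphs on $U_\theta$ as monomials in commuting variables $y_{x,x',\ell}$, with one factor for each $\ell$-edge from $x$ to $x'$. Let $\omega_\theta$ be the monomial of $O_i$. For a slot $s=(u,v,\ell)$, let $\lambda_s$ be the number of marked $\ell$-edges from $a(u)$ to $a(v)$, and put
$$B_s:=\sum_{\epsilon}\ \prod_{\epsilon'\in k_i^{-1}(\epsilon)}y_{\langle u,\mathrm{src}\,\epsilon'\rangle,\langle v,\mathrm{tgt}\,\epsilon'\rangle,\ell}\,.$$
The sum runs over the unmarked $\ell$-edges $\epsilon$ from $a(u)$ to $a(v)$.

To complete $a$ to a match, one chooses in each slot distinct preimages for the marked edges, and an unmarked image for each remaining edge. Therefore
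$$\Phi|G(N)\rangle=\sum_\theta c_\theta\Bigl[U_\theta;\ \omega_\theta\prod_s(N_s)_{\lambda_s}B_s^{N_s-\lambda_s}\Bigr].\tag{2}$$
Here $(N)_\lambda$ is the falling factorial, a factor with $N_s<\lambda_s$ is zero, and $0^0=1$. The bracket sends a monomial to the isomorphism class of its graph and is extended linearly.

The *profile* of $\theta$ is the tuple $(U_\theta,\omega_\theta,(\lambda_s)_s,(B_s)_s)$. Two profiles are isomorphic if a label-preserving bijection between the sets $U_\theta$ carries one to the other. The set $W$ is kept fixed.

**Lemma 5.** *$\Phi$ vanishes on all graphs with vertex set $W$ if and only if, for each isomorphism class of profiles, the sum of the $c_\theta$ over the typings in that class is zero.*

**Proof.** Sufficiency is immediate from (2).

For necessity, fix a labelled set $U$. Send a graph $H$ to the sum, over all label-preserving bijections $V(H)\to U$, of the transported monomial of $H$. Non-isomorphic graphs give polynomials with disjoint supports. Applying this linear map to (2) gives, for all $N$,
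$$\sum_\theta\ \sum_{g:U_\theta\cong U}c_\theta\,g(\omega_\theta)\prod_s(N_s)_{\lambda_s}\,g(B_s)^{N_s-\lambda_s}=0 .$$

Over the field $\mathbb Q(y)$, the sequences $N\mapsto(N)_\lambda B^{N-\lambda}$ for distinct pairs $(\lambda,B)$ are linearly independent. Indeed, their generating functions are $\lambda!\,\zeta^\lambda/(1-B\zeta)^{\lambda+1}$. Such a function has a pole of order $\lambda+1$ at $1/B$ if $B\neq0$, and is a monomial of degree $\lambda$ if $B=0$. The products of these sequences over the slots are then linearly independent as well.

So the sum vanishes separately for each value of $((\lambda_s),(g(B_s)))$, and then separately for each monomial $g(\omega_\theta)$. Fix a profile on $U$. The number of $g$ that carry the profile of $\theta$ to it equals the order of its automorphism group if the two are isomorphic, and is zero otherwise. The claim follows. ∎

Call an element of $U_\theta$ *visible* if it occurs in a variable of $\omega_\theta$ or of some $B_s$. We record one property, which follows directly from the definition of $B_s$.

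**(V)** For a given rule, the visibility of a clone $(u,p)$ depends only on $p$ and on the set of types that occur in $\theta$. The visibility of a vertex of $O_i$ depends only on that set.

Let $\pi_\theta$ be the isomorphism class of the profile with its invisible elements removed. Take one variable $z_\ell$ for each vertex label, and let $z^\theta$ be the product of the variables belonging to the labels of the removed elements. In the free $\mathbb Q[z]$-module on these reduced classes, put
$$\Psi(W):=\sum_\theta c_\theta\,z^\theta\,\pi_\theta .$$
By Lemma 5, $\Phi=0$ if and only if $\Psi(W)=0$ for all $W$.

### 5.3 A bound on the number of vertices

Put
$$b:=4q+2d(4q+1),\qquad h:=b+(d+1)^d+1 .$$
Given two typings $\theta=(i,a)$ and $\theta'=(i',a')$ of $W$, the *pair type* of $u\in W$ is $(a(u),a'(u))$.

**Lemma 6.** *Whether $\pi_\theta=\pi_{\theta'}$ depends only on $i$, $i'$ and the numbers of vertices of each pair type, truncated at $h$.*

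**Proof.** The property is invariant under permutations of $W$, so it depends only on $i$, $i'$ and the untruncated numbers. Let $\varphi$ be an isomorphism of the reduced profiles. Suppose that some pair type occurs at least $h$ times. It suffices to show that we can add or remove one vertex of this pair type and still have an isomorphism. By (V), neither change affects the visibility of the other elements.

Call a vertex *rare* if its type under $\theta$ or under $\theta'$ occurs at most twice. There are at most $4q$ rare vertices, and they include all vertices of marked type.

We claim that if $\varphi$ sends a clone $x$ of $u$ to a clone of some $v\neq u$, then $v$ is rare. The element $x$ occurs in some $B_s$, so $u$ is an endpoint of $s$. As $\varphi(x)$ occurs in $B'_s$, the other endpoint is $v$. If $v$ were not rare, there would be a vertex $v'\notin\{u,v\}$ with $a(v')=a(v)$. Then $x$ would also occur in the polynomial of the slot obtained from $s$ by replacing $v$ with $v'$, and so would $\varphi(x)$ on the other side. This is impossible, since $v$ is not an endpoint of that slot. The same claim holds for $\varphi^{-1}$.

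Call $u$ *regular* if both its types are unmarked and $\varphi$ maps the visible $\theta$-clones of $u$ onto the visible $\theta'$-clones of $u$. By the claim, a vertex that is neither rare nor regular has a clone that is paired with a vertex of $O_i$ or $O_{i'}$, or with a clone of a rare vertex. There are at most $d(4q+1)$ such partners on each side. So at most $b$ vertices are not regular.

At a regular vertex $u$, the isomorphism induces a partial map $\varphi_u$ from the fibre of $S_i$ over $a(u)$ to the fibre of $S_{i'}$ over $a'(u)$. For a fixed pair type there are at most $(d+1)^d$ such maps. By the choice of $h$, our pair type contains regular vertices $u_1\ne u_2$ with $\varphi_{u_1}=\varphi_{u_2}$.

To remove a vertex, delete $u_1$ and restrict $\varphi$.

To add a vertex $w$, extend $\varphi$ by $\varphi_w:=\varphi_{u_1}$. The new slots have $\lambda_s=0$, and their polynomials arise from old ones by renaming clones:

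- slots between $w$ and an old vertex $v\ne u_1$ arise from slots between $u_1$ and $v$;
- slots between $w$ and $u_1$ arise from slots between $u_2$ and $u_1$;
- loop slots at $w$ arise from loop slots at $u_1$.

The extended map commutes with each of these renamings, so it is an isomorphism. ∎

**Lemma 7.** *Put $L:=qh(q+1)^{d+1}$. If $\Psi(W)\neq0$ for some $W$, then this holds for some $W$ with $|W|\le qL$.*

**Proof.** Take $W$ of least size with $\Psi(W)\neq0$. Choose a typing $\theta=(i,a)$ such that $\pi_\theta$ has a non-zero coefficient. It suffices to show that each unmarked type $\sigma$ occurs fewer than $L$ times in $\theta$.

Let $W_0$ be the set of vertices whose type is not $\sigma$, and let $\ell$ be the label of $\sigma$. For $j\ge0$, let $\theta(j)$ be the typing of $W_0\sqcup\{1,\dots,j\}$ that agrees with $\theta$ on $W_0$ and has type $\sigma$ elsewhere. The coefficient of $\pi_{\theta(j)}$ in $\Psi(W_0\sqcup\{1,\dots,j\})$ is
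$$C(j)=\sum_{\theta':\ \pi_{\theta'}=\pi_{\theta(j)}}c_{\theta'}\,z^{\theta'} .$$

Group the label-preserving maps $\theta'=(i',a')$, for all $j$ at once, according to three data:

- the index $i'$;
- the restriction of $a'$ to $W_0$;
- the numbers $\min(n_{\sigma'},h)$, where $n_{\sigma'}$ counts the vertices in $\{1,\dots,j\}$ of type $\sigma'$.

There are finitely many groups. Whether $\theta'$ is a typing depends only on its group. By Lemma 6, so does the equality $\pi_{\theta'}=\pi_{\theta(j)}$. By (V), within a group $z^{\theta'}$ is a fixed monomial times $\prod_{\sigma'}w_{\sigma'}^{\,n_{\sigma'}}$, where each $w_{\sigma'}$ is one of $1,z_\ell,\dots,z_\ell^d$.

Consequently, each group contributes to $\sum_jC(j)\zeta^j/j!$ a $\mathbb Q[z]$-multiple of a product of at most $q$ factors of the forms
$$\frac{(w\zeta)^n}{n!}\quad(n<h)\qquad\text{or}\qquad e^{w\zeta}-\sum_{n<h}\frac{(w\zeta)^n}{n!}.$$
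Expanding these products gives
$$\sum_jC(j)\frac{\zeta^j}{j!}=\sum_\eta p_\eta(\zeta)\,e^{\eta\zeta},\qquad\deg p_\eta<qh .$$
Each $\eta$ is a sum of at most $q$ terms from $\{1,z_\ell,\dots,z_\ell^d\}$. So there are at most $(q+1)^{d+1}$ values of $\eta$, however large $W_0$ is.

The operator $\prod_\eta(\partial_\zeta-\eta)^{qh}$ annihilates this series. Hence $C$ satisfies a monic linear recurrence of order at most $L$, valid for all $j\ge0$. Since $C$ is not identically zero, $C(j)\ne0$ for some $j<L$. By the minimality of $W$, the type $\sigma$ occurs fewer than $L$ times in $\theta$. ∎

### 5.4 The decision procedure

**Proof of Theorem 5.** Expand the given products into sums of rules by Theorem 2. The composites again have trivial conditions. By Lemmas 5 and 7, a linear combination $\Phi$ of these rules vanishes if and only if $\Psi(W)=0$ for all labelled sets $W$ with
$$|W|\le q^2h(q+1)^{d+1}.$$
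There are finitely many such sets up to isomorphism, and the bound does not depend on the coefficients $c_i$. Each $\Psi(W)$ is computable and is linear in the $c_i$. The relations are therefore the solutions of a computable finite linear system over $\mathbb Q$. The three listed problems are special cases, by Section 5.1.

For the last assertion, equip the unit rule with a condition $\mathsf c$. Its operator is zero exactly when no finite graph satisfies $\mathsf c$. Nested graph conditions effectively express all first-order graph properties [9], so this is undecidable by Trakhtenbrot's theorem [23]. ∎

## 6 Conclusion and Outlook

Compositionality does not depend on rules treating their context in a prescribed way. In a quasi-topos, the derivations along a sequence of rules split into classes, each with an initial and a terminal member. The initial member provides the pattern of the composite rule, and the terminal member provides its context type. Since this description mentions no bracketing, associativity follows from it. Theorem 4 shows that the dependent products used to construct terminal members cannot be dispensed with.

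Theorem 5 makes the calculus conclusive for rules without conditions on multigraphs, including mixtures of linear DPO, SqPO, AGREE and PBPO⁺ rules. It has three limits. The procedure is far from efficient. It compares outputs with their multiplicities, and does not decide equality of the bare rewrite relations. Finally, Lemma 5 uses unbounded edge multiplicities, so we have not decided identities that hold only on simple graphs or only under valence constraints. These restricted classes are the natural next target for applications in chemistry.

## A Proof of Lemma 2

Write $D=D(X)$ and $Y=r(X)$, and let $E:=D\times_YD$. We first show that the diagonal $D\to E$ and the morphism $K\times_OK\to E$ are jointly epimorphic. Let $E'\rightarrowtail E$ be their hull.

Pull the pushout $Y=D+_KO$ back along $e_X$. By (Q3) we have $O\times_YD=K$, and hence $K\times_YD=K\times_OK$. So (Q4) gives
$$D=E+_{K\times_OK}K,$$
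where $E\to D$ is the second projection.

Put $D':=E'+_{K\times_OK}K$. By pushout decomposition, $D=E+_{E'}D'$. By (Q3), the morphism $D'\to D$ is monic and this square is a pullback. The composite $D\to E'\to D'\to D$, which begins with the diagonal, is the identity. So $D'\to D$ is invertible, and so is its pullback $E'\to E$.

Now let $f,g:Z\to D$ have equal composites to $Y$ and to $S$. They define a morphism $Z\to E$. Pulling the jointly epimorphic pair back along it gives a jointly epimorphic pair $Z_1\to Z\leftarrow Z_2$. On $Z_1$ the morphisms $f$ and $g$ agree by construction. On $Z_2$ both factor through $K$, and they agree because $K\to S$ is monic. Hence $f=g$. ∎
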